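\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}}
\newcommand{\FF}{\mathfrak{F}}

\title[The Markov process for the continuum Kawasaki model]{A short construction of the Markov process for the continuum Kawasaki model with repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinitely many point particles jump in $\R^d$ and repel each other. Kozitsky and R\"ockner proved that, for sub-Poissonian initial states, the martingale problem for this system has a unique solution, and that the solution is a Markov process with cadlag paths in the space of simple tempered configurations. We give a short self-contained proof of their theorem. For existence, we fix the proposed jumps and use the compactness of the set of all ways to accept or reject them. Uniqueness follows from Gronwall's inequality and a contraction estimate for the factorial moments. The jump kernel and the potential need not be bounded, so hard-core repulsion is also covered.
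\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An infinite particle system in $\R^d$ makes infinitely many transitions in every time interval, and nothing limits in advance the number of particles that gather in a bounded region. The existence of a Markov process with a given formal generator is therefore a real question. It is treated in \cite{KLR} for independent particles, in \cite{GK} for birth-and-death systems, and in \cite{Pen} for a class of finite-range interactions. This note concerns the continuum Kawasaki model with repulsion, whose Kolmogorov operator is
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int_{\R^d}a(x-y)\exp\Big(-\sum_{z\in\gamma\setminus x}\phi(z-y)\Big)\big[F(\gamma\setminus x\cup y)-F(\gamma)\big]\,dy .
\end{equation}
Here $\gamma$ is a configuration, $a$ is a probability density and $\phi\ge0$. In words, each particle proposes jumps at rate one, and the exponential factor is the probability that a proposal is accepted.

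The correlation functions of this model were constructed on a bounded time interval in \cite{BKKK}. Bara\'nska and Kozitsky \cite{BK} obtained an evolution of sub-Poissonian states for all times. Kozitsky and R\"ockner \cite[Theorem 3.6]{KR} then constructed the process itself, as the unique solution of a restricted martingale problem. Their proof starts from \cite{BK}. It builds auxiliary processes by perturbation theory for stochastic semigroups, proves the convergence of their correlation functions, and obtains tightness from Chentsov-type estimates. Uniqueness rests on combinatorial bounds for the iterates of $L$, and a separate stopping argument excludes collisions. The same scheme is applied to a two-component model in \cite{KR2}. We know of no shorter proof in the literature.

We prove the whole theorem without using any result of these papers. Existence comes from the following observation. A particle that has made $n$ proposals is at one of $2^n$ points, and these points do not depend on which proposals were accepted. At time $t$, the mean of $2^n$ is $e^t$. This one estimate shows that the paths are tempered, cadlag and free of collisions, for all ways of accepting proposals at once. These ways form a compact set, on which the martingale identity depends continuously. The identity therefore passes from finite systems to the infinite one, with no error terms and no tightness estimates for paths.

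For uniqueness we keep the plan of \cite[Sect.~5]{KR}: every solution of the Fokker--Planck equation is shown to be sub-Poissonian, and then the correlation functions of two solutions are compared. The simplification is in the first step. We remove the exponential damping from the test functions before iterating the equation, and the combinatorics disappears.

Several tools are borrowed. Constructions from Poisson clocks go back to Harris \cite{Har}; see \cite{GK,Pen} for the continuum. Garcia and Kurtz \cite[Sect.~2]{GK} also use domination by a single random configuration to obtain continuity of rates. Lemma \ref{stable} is a special case of compactness for the stable convergence of Jacod and M\'emin \cite{JM}. The expansion \eqref{hier} is a form of the known hierarchy for correlation functions \cite{FKO,BKKK}, and the estimate that follows it is a version of Ovsyannikov's method, used for this model in \cite{BKKK,BK,KR}. Lemma \ref{fdd} is the argument of \cite[Theorem 4.4.2]{EK}. The proofs of all these steps are included.

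Sect.~2 describes the configurations and the states, and Sect.~3 contains the theorem. Uniqueness is proved in Sect.~4. In Sect.~5 we prove existence and complete the proof of the theorem.

\section*{Notations and notions}

All functions are Borel measurable, and $\mu(F)=\int F\,d\mu$. The symbols $C_{\rm b}$ and $C_{\rm cs}$ denote bounded and compactly supported continuous functions, and $\|\cdot\|_1$ is the $L^1$-norm for Lebesgue measure. For $\x=(x_1,\dots,x_m)\in(\R^d)^m$, the tuple $\x^{j,y}$ is obtained by replacing $x_j$ with $y$. We write $(\theta_1\otimes\dots\otimes\theta_m)(\x)=\theta_1(x_1)\cdots\theta_m(x_m)$, and $\theta^{\otimes m}$ if all the factors equal $\theta$. Statements of \cite{KR} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{The configuration space}

Let $\Gamma$ be the set of locally finite counting measures on $\R^d$, with the $\sigma$-field generated by the maps $\gamma\mapsto\gamma(h)=\sum_{x\in\gamma}h(x)$, $h\in C_{\rm cs}(\R^d)$. Sums and products over $\gamma$ count multiplicities, and $|\gamma|\le\infty$ is the number of particles. We write $\gamma\cup y=\gamma+\delta_y$ and $\gamma\setminus x=\gamma-\delta_x$. A configuration is \emph{simple} if no two of its particles have the same position.

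For a function $f$ on $(\R^d)^m$, put
\[
N_f(\gamma)=\sum_{\x\in\gamma}f(\x),
\]
where $\x$ runs over the ordered $m$-tuples of distinct particles of $\gamma$. If $\gamma(|h|)<\infty$, then
\begin{equation}\label{prod}
\prod_{z\in\gamma}\big(1+h(z)\big)=1+\sum_{n\ge1}\frac1{n!}N_{h^{\otimes n}}(\gamma).
\end{equation}

\subsection{Sub-Poissonian measures}

\begin{definition}
For $\varkappa>0$, let $\mathcal P_\varkappa$ be the set of probability measures $\mu$ on $\Gamma$ such that
\begin{equation}\label{sub}
\mu(N_f)\le\varkappa^m\|f\|_1\qquad\text{for all $m\in\N$ and all $f\ge0$ on $(\R^d)^m$}.
\end{equation}
The elements of $\Pexp=\bigcup_{\varkappa>0}\mathcal P_\varkappa$ are called sub-Poissonian.
\end{definition}

In \cite{KR}, the bound is required only for $f=\theta^{\otimes m}$ with $\theta\in C_{\rm cs}(\R^d)$. This gives the same class. Indeed, let $\theta$ be the sum of nonnegative $\theta_1,\dots,\theta_m\in C_{\rm cs}(\R^d)$ with $\|\theta_j\|_1=1$. By symmetry,
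\[
m!\,\mu(N_{\theta_1\otimes\dots\otimes\theta_m})\le\mu(N_{\theta^{\otimes m}})\le(m\varkappa)^m\le m!\,(e\varkappa)^m .
\]
So \eqref{sub} holds with $e\varkappa$ for the indicators of open boxes, and hence for all $f\ge0$.

For $\mu\in\mathcal P_\varkappa$, the map $f\mapsto\mu(N_f)$ is a linear functional on $L^1((\R^d)^m)$ of norm at most $\varkappa^m$. \emph{These functionals determine $\mu$.} Indeed, by \eqref{prod} they determine $\int e^{-\gamma(h)}\mu(d\gamma)$ for all nonnegative $h\in C_{\rm cs}(\R^d)$, and these integrals determine the law of a point process \cite{Kal}. Note also that a probability measure bounded by $C\mu$ belongs to $\mathcal P_{C\varkappa}$.

\subsection{Tempered configurations}

Set
\[
\psi(x)=\frac1{1+|x|^{d+1}},\qquad \Psi(\gamma)=\gamma(\psi),\qquad \Gamma_*=\{\gamma\in\Gamma:\Psi(\gamma)<\infty\},
\]
and let $\breve\Gamma_*$ be the set of simple configurations in $\Gamma_*$. The topology of $\Gamma_*$ is generated by the maps $\gamma\mapsto\gamma(g\psi)$, $g\in C_{\rm b}(\R^d)$. A vague limit of counting measures is a counting measure, so $\gamma\mapsto\psi\gamma$ identifies $\Gamma_*$ with a weakly closed set of finite measures on $\R^d$. Thus $\Gamma_*$ is Polish. Its Borel $\sigma$-field is generated by the same maps, and so it is the one inherited from $\Gamma$.

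Since $\psi\le1$, the power $\Psi^m$ is bounded by a linear combination of the $N_{\psi^{\otimes l}}$, $1\le l\le m$. Hence
\begin{equation}\label{mom0}
\mu(\Psi^m)<\infty\qquad\text{for all $m\in\N$ and $\mu\in\Pexp$}.
\end{equation}
In particular, we may regard every $\mu\in\Pexp$ as a measure on $\Gamma_*$.

\section{The Result}

\subsection{The domain of $L$}

Throughout, $a:\R^d\to[0,\infty)$ and $\phi:\R^d\to[0,\infty]$ satisfy
\begin{equation}\label{ass}
\|a\|_1=1,\qquad\int_{\R^d}|x|^{d+1}a(x)\,dx<\infty,\qquad\beta:=\|q\|_1<\infty,\quad\text{where } q=1-e^{-\phi}.
\end{equation}
Since $q\le\phi$, this follows from the assumptions of \cite{KR}, where $\phi$ is integrable and both $a$ and $\phi$ are bounded. The exponential factor in \eqref{L} equals $\prod_{z\in\gamma\setminus x}(1-q(z-y))\in[0,1]$. From $\psi(y)\le2^d\psi(x)/\psi(x-y)$ we get
\begin{equation}\label{ca}
\int_{\R^d}a(x-y)\psi(y)\,dy\le c_a\psi(x),\qquad c_a:=2^d\|a/\psi\|_1<\infty .
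\end{equation}

\begin{definition}
The domain $\mathcal D(L)$ is the linear span of the constants and of the functions
\begin{align}
&\gamma\mapsto e^{-\gamma(v\psi)},&&v\in C_{\rm b}(\R^d),\ \inf v>0,\label{F1}\\
&e^{-\tau\Psi}N_{g_1\psi\otimes\dots\otimes g_m\psi},&&\tau>0,\ m\in\N,\ g_1,\dots,g_m\in C_{\rm b}(\R^d).\label{F2}
\end{align}
\end{definition}

This is the domain of \cite[Definition 3.1]{KR}. The functions $\widetilde F^\theta_\tau$ used there are those in \eqref{F1}, with $v=\tau-\psi^{-1}\log(1+\theta)$. The functions $\widehat F^{\theta_1,\dots,\theta_m}_\tau$ are those in \eqref{F2} with $g_j=\theta_je^{\tau\psi}/\psi>0$, and by multilinearity the sign condition does not affect the span.

By inclusion--exclusion, $N_{g_1\psi\otimes\dots\otimes g_m\psi}(\gamma)$ is a polynomial in finitely many variables of the form $\gamma(g\psi)$, $g\in C_{\rm b}(\R^d)$. It is also bounded by a multiple of $\Psi^m$. Hence $\mathcal D(L)\subset C_{\rm b}(\Gamma_*)$.

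\begin{lemma}\label{bounds}
Let $F=e^{-\tau\Psi}N_f$ with $\tau\ge0$ and $|f|\le\psi^{\otimes m}$, and put $C=m+\tau$. Alternatively, let $F$ be as in \eqref{F1}, and put $m=0$, $\tau=\inf v$, $C=\sup v$. Then, for $\gamma\in\Gamma_*$, $x\in\gamma$ and $y\in\R^d$,
\begin{align}
|F(\gamma\setminus x\cup y)-F(\gamma)|&\le Ce^\tau\,[\psi(x)+\psi(y)]\,(1+\Psi(\gamma))^me^{-\tau\Psi(\gamma)},\label{B1}\\
|(LF)(\gamma)|&\le Ce^\tau(1+c_a)\,(1+\Psi(\gamma))^{m+1}e^{-\tau\Psi(\gamma)}.\label{B2}
\end{align}
In particular, $LF$ is bounded for every $F\in\mathcal D(L)$.
\end{lemma}

\begin{proof}
For $\eta\in\Gamma_*$, we have $|N_f(\eta)|\le\Psi(\eta)^m$ and $|N_f(\eta\cup y)-N_f(\eta)|\le m\psi(y)\Psi(\eta)^{m-1}$. Together with $1-e^{-u}\le u$, this gives in both cases
\[
|F(\eta\cup y)-F(\eta)|\le C\psi(y)(1+\Psi(\eta))^me^{-\tau\Psi(\eta)}.
\]
Take $\eta=\gamma\setminus x$, for which $\Psi(\gamma)-1\le\Psi(\eta)\le\Psi(\gamma)$. Applying the last bound at the points $y$ and $x$, we obtain \eqref{B1}. Then \eqref{ca} yields \eqref{B2}.
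\end{proof}

\subsection{Formulating the result}

Let $\mathfrak D_{[s,\infty)}(\Gamma_*)$ be the space of cadlag paths $[s,\infty)\ni t\mapsto\gamma_t\in\Gamma_*$, and let $\varpi_t$ be the evaluation at time $t$. Put
\[
\FF_t=\sigma(\varpi_t),\qquad\FF_{s,t}=\bigcap_{\varepsilon>0}\sigma(\varpi_u:s\le u\le t+\varepsilon),\qquad\FF_{t,\infty}=\sigma(\varpi_u:u\ge t).
\]
The subset $\mathfrak D_{[s,\infty)}(\breve\Gamma_*)$ consists of the paths whose values and left limits are all simple. The next definition is that of \cite[Definition 3.3]{KR}, which follows \cite[Sect.~5.1]{Daw}.

\begin{definition}\label{MP}
Let $s\ge0$ and $\mu\in\Pexp$. A probability measure $P$ on $(\mathfrak D_{[s,\infty)}(\Gamma_*),\FF_{s,\infty})$ solves the restricted initial value martingale problem for $(s,\mu)$ if:
\begin{itemize}
\item[(i)] $P\circ\varpi_s^{-1}=\mu$;
\item[(ii)] $P\circ\varpi_t^{-1}\in\Pexp$ for all $t>s$;
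\item[(iii)] $P(\mathsf H)=0$ for all $F\in\mathcal D(L)$, $t_2\ge t_1\ge s$ and bounded $\FF_{s,t_1}$-measurable $\mathsf G$, where
\begin{equation}\label{H}
\mathsf H=\Big[F(\gamma_{t_2})-F(\gamma_{t_1})-\int_{t_1}^{t_2}(LF)(\gamma_u)\,du\Big]\mathsf G .
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{ass}, and let $s\ge0$ and $\mu\in\Pexp$.
\begin{itemize}
\item[(a)] The restricted initial value martingale problem for $(s,\mu)$ has exactly one solution, $P_{s,\mu}$.
\item[(b)] The process is Markov: for all $t\ge s$ and $\mathbb B\in\FF_{t,\infty}$,
\[
P_{s,\mu}(\mathbb B\,|\,\FF_{s,t})=P_{s,\mu}(\mathbb B\,|\,\FF_t)\qquad P_{s,\mu}\text{-almost surely}.
\]
\item[(c)] $P_{s,\mu}\big(\mathfrak D_{[s,\infty)}(\breve\Gamma_*)\big)=1$.
\end{itemize}
\end{theorem}

\subsection{Strategy of the proof and some comments}

Since $L$ does not depend on time, we take $s=0$ from now on. Sect.~4 shows that the one-dimensional marginals of a solution are determined by $\mu$, even after the solution is weighted by a function of the past. This gives both uniqueness and (b). Sect.~5, which is independent of Sect.~4, constructs a solution with property (c).

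The function $LF$ need not be continuous on $\Gamma_*$, because $\phi$ is only measurable and its tail is not controlled by $\psi$. This is why we take the limit in the accept/reject decisions, with the law of the noise held fixed. We do not need the limiting decisions to be functions of the noise, since Definition \ref{MP} involves only the law of the path.

\section{The Uniqueness}

\subsection{Solving the Fokker--Planck equation}

A family $(\mu_t)_{t\ge0}$ of probability measures on $\Gamma_*$, measurable in $t$, solves the Fokker--Planck equation if
\begin{equation}\label{FP}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_u(LF)\,du,\qquad t\ge0,
\end{equation}
for all $F\in\mathcal D(L)$. Let $\mathcal B_m$ be the space of functions $f$ on $(\R^d)^m$ for which $f/\psi^{\otimes m}$ is bounded. It is dense in $L^1((\R^d)^m)$.

A jump affects only those tuples that contain the jumping particle. Hence, for $f\in\mathcal B_m$,
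\begin{equation}\label{LN}
(LN_f)(\gamma)=\sum_{\x\in\gamma}\int_{\R^d}b_f(\x,y)\prod_{z\in\gamma\setminus\x}\big(1-q(z-y)\big)\,dy,
\end{equation}
where
\[
b_f(\x,y)=\sum_{j=1}^ma(x_j-y)\big[f(\x^{j,y})-f(\x)\big]\prod_{i\ne j}\big(1-q(x_i-y)\big).
\]
By \eqref{ca}, the sum and the integral in \eqref{LN} converge absolutely. Since $\|a\|_1=1$, we have $\|b_f\|_1\le2m\|f\|_1$.

\begin{lemma}\label{apriori}
Let $(\mu_t)$ solve the Fokker--Planck equation with $\mu_0\in\mathcal P_\varkappa$. Then \eqref{FP} also holds for $F=N_f$ with any $f\in\mathcal B_m$, $m\in\N$. Moreover, $\mu_t\in\mathcal P_{\varkappa e^t}$ for all $t\ge0$.
\end{lemma}

We prove this lemma in the next subsection, and first draw the consequence that we need.

\begin{theorem}\label{FPunique}
Two solutions $(\mu_t)$, $(\mu'_t)$ of the Fokker--Planck equation with $\mu_0=\mu_0'\in\Pexp$ coincide.
\end{theorem}

\begin{proof}
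Fix $T>0$. By Lemma \ref{apriori}, there is $\varkappa$ such that $\mu_t,\mu_t'\in\mathcal P_\varkappa$ for all $t\le T$. For $f\in\mathcal B_m$ and $n\ge0$, put
\[
f_n(\x,z_1,\dots,z_n)=(-1)^n\int_{\R^d}b_f(\x,y)\prod_{l=1}^nq(z_l-y)\,dy,\qquad\text{so that}\quad\|f_n\|_1\le2m\beta^n\|f\|_1 .
\]
Expanding the product in \eqref{LN} by \eqref{prod}, we get
\begin{equation}\label{hier}
\mu(LN_f)=\sum_{n\ge0}\frac1{n!}\,\mu(N_{f_n}),\qquad\mu\in\mathcal P_\varkappa .
\end{equation}
The expansion and the use of Fubini's theorem are justified: with $|b_f|$ and $q$ in place of $b_f$ and $-q$, the series is at most $2m\varkappa^me^{\beta\varkappa}\|f\|_1$.

Suppose that $\mu_r=\mu_r'$ for some $r<T$. Set
\[
\lambda=4e^{2\beta\varkappa},\qquad J=[r,\,r+\lambda^{-1}\log2]\cap[0,T],\qquad R(t)=\varkappa e^{\lambda(t-r)} .
\]
Then $\varkappa\le R\le2\varkappa$ on $J$. Let $\varepsilon\ge0$ be the least number such that
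\begin{equation}\label{eps}
|(\mu_t-\mu_t')(N_f)|\le\varepsilon R(t)^m\|f\|_1\qquad\text{for all }t\in J,\ m\in\N,\ f\in L^1((\R^d)^m).
\end{equation}
By \eqref{sub}, $\varepsilon\le2$. For $f\in\mathcal B_m$ and $t\in J$, Lemma \ref{apriori}, \eqref{hier} and \eqref{eps} give
\begin{align*}
|(\mu_t-\mu_t')(N_f)|&\le2m\varepsilon\|f\|_1\int_r^tR(u)^me^{\beta R(u)}\,du\\
&\le\frac\varepsilon2\|f\|_1\int_r^tm\lambda R(u)^m\,du\le\frac\varepsilon2R(t)^m\|f\|_1 .
\end{align*}
By density, \eqref{eps} holds with $\varepsilon/2$ in place of $\varepsilon$. Thus $\varepsilon=0$, and $\mu_t=\mu_t'$ on $J$. As $\lambda$ does not depend on $r$, finitely many such steps cover $[0,T]$.
\end{proof}

\subsection{Proof of Lemma \ref{apriori}}

\emph{Step 1: moments of $\Psi$.} For $\tau>0$, let $V_\tau=1+(1-e^{-\tau\Psi})/\tau$. Each power $V_\tau^m$ is a polynomial in $e^{-\tau\Psi}$, so it belongs to $\mathcal D(L)$. Since $V_\tau\ge1$ is an increasing concave function of $\Psi$,
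\[
V_\tau(\gamma\setminus x\cup y)\le V_\tau(\gamma)+\psi(y)e^{-\tau\Psi(\gamma)}\le2V_\tau(\gamma).
\]
By \eqref{ca} and the inequality $\Psi e^{-\tau\Psi}\le V_\tau$, it follows that
\[
LV_\tau^m\le m(2V_\tau)^{m-1}c_a\Psi e^{-\tau\Psi}\le C_mV_\tau^m,\qquad C_m:=m2^{m-1}c_a .
\]
Gronwall's inequality gives $\mu_t(V_\tau^m)\le e^{C_mt}\mu_0(V_\tau^m)$. As $\tau\downarrow0$, we have $V_\tau\uparrow1+\Psi$. Hence, by \eqref{mom0},
\begin{equation}\label{mom}
\sup_{u\le t}\mu_u\big((1+\Psi)^m\big)<\infty\qquad\text{for all $t\ge0$ and $m\in\N$}.
\end{equation}

\emph{Step 2: removing the damping.} Let $f=g\psi^{\otimes m}$, where $g=g_1\otimes\dots\otimes g_m$ and $g_j\in C_{\rm b}(\R^d)$. Write \eqref{FP} for $F=e^{-\tau\Psi}N_f$ and let $\tau\downarrow0$. Then $F\to N_f$ pointwise, and $LF\to LN_f$ pointwise by \eqref{B1} and \eqref{ca}. By \eqref{B2} and \eqref{mom}, dominated convergence gives \eqref{FP} for $N_f$.

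By the same bounds with $\tau=0$, the bounded functions $g$ for which \eqref{FP} holds with $F=N_{g\psi^{\otimes m}}$ form a vector space closed under bounded pointwise convergence. The monotone class theorem now gives \eqref{FP} for $N_f$ with any $f\in\mathcal B_m$.

\emph{Step 3: dropping the interaction.} Define a positive operator on $\mathcal B_m$ by
\[
(Af)(\x)=\sum_{j=1}^m\int_{\R^d}a(x_j-y)f(\x^{j,y})\,dy .
\]
By \eqref{ca}, $A\psi^{\otimes m}\le mc_a\psi^{\otimes m}$. Let $0\le f\le C\psi^{\otimes m}$. Then $\|Af\|_1=m\|f\|_1$, and \eqref{LN} shows that $LN_f\le N_{Af}$. Thus $\mu_t(N_f)\le\mu_0(N_f)+\int_0^t\mu_u(N_{Af})\,du$. Iterating this $n$ times, we obtain
\[
\mu_t(N_f)\le\sum_{k=0}^{n-1}\frac{(mt)^k}{k!}\,\varkappa^m\|f\|_1+C\,\frac{(mc_at)^n}{n!}\,\sup_{u\le t}\mu_u(\Psi^m).
\]
By \eqref{mom}, the last term tends to zero as $n\to\infty$. So $\mu_t(N_f)\le(\varkappa e^t)^m\|f\|_1$, and by monotone convergence this holds for all $f\ge0$. \qed

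\subsection{Proof of the uniqueness}

\begin{lemma}\label{fdd}
Let $P$ and $P'$ be solutions in the sense of Definition \ref{MP}, with $s=0$. Let $\mathsf G,\mathsf G'\ge0$ be bounded and $\FF_{0,t}$-measurable. If the measures $\mathsf GP$ and $\mathsf G'P'$ agree on $\FF_t$, then they agree on $\FF_{t,\infty}$.
\end{lemma}

\begin{proof}
The two measures have the same total mass. There is nothing to prove if it is zero, so we may normalize it to one. By condition (iii), the laws of $\gamma_{t+u}$, $u\ge0$, under either measure solve the Fokker--Planck equation. Their common initial state is bounded by a multiple of $P\circ\varpi_t^{-1}$, so it lies in $\Pexp$. By Theorem \ref{FPunique}, the two measures agree on $\FF_{t_1}$ for every $t_1\ge t$.

Now multiply both $\mathsf G$ and $\mathsf G'$ by $\mathbf 1_{\mathbb A}(\gamma_{t_1})$, where $\mathbb A\subset\Gamma_*$ is a Borel set. The new weights satisfy the hypothesis of the lemma at time $t_1$. By induction, $\mathsf GP$ and $\mathsf G'P'$ have the same finite-dimensional distributions on $[t,\infty)$.
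\end{proof}

Taking $t=0$ and $\mathsf G=\mathsf G'=1$, we see that there is at most one solution for each $\mu\in\Pexp$.

\section{The Existence}

\begin{theorem}\label{exist}
For each $\mu\in\mathcal P_\varkappa$, the restricted initial value martingale problem for $(0,\mu)$ has a solution concentrated on $\mathfrak D_{[0,\infty)}(\breve\Gamma_*)$.
\end{theorem}

\subsection{The reachable positions}

Take the following independent random elements:
\begin{itemize}
\item a configuration $\gamma$ with law $\mu$;
\item for each $i\in\N$, the times $T_{i1}<T_{i2}<\cdots$ of a Poisson process of rate one;
\item for $i,k\in\N$, a vector $\xi_{ik}$ with density $a(-\,\cdot)$ and a number $U_{ik}$ uniform on $[0,1]$.
\end{itemize}
Together they form a point $\omega$ of the Polish space $\Omega=\Gamma_*\times([0,\infty)\times\R^d\times[0,1])^{\N^2}$. Denote its law by $\mathbb P$ and the expectation by $\mathbb E$. Enumerate the particles of $\gamma$ measurably as $x_i$, $i\in I=\{i\in\N:i\le|\gamma|\}$, for instance by increasing norm with ties broken lexicographically.

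Particle $i$ proposes the displacement $\xi_{ik}$ at time $T_{ik}$. Let $n_i(t)$ be the number of $k$ with $T_{ik}\le t$. The positions that this particle can reach by time $t$ form the finite configuration
\[
\zeta_i(t)=\sum_{S\subset\{1,\dots,n_i(t)\}}\delta_{x_i+\sum_{k\in S}\xi_{ik}},
\]
which increases with $t$.

\begin{lemma}\label{reach}
For every $t\ge0$ and every $f\ge0$ on $(\R^d)^m$,
\[
\mathbb E\sum_{\substack{i_1,\dots,i_m\in I\\ \rm distinct}}\ \sum_{z_1\in\zeta_{i_1}(t)}\cdots\sum_{z_m\in\zeta_{i_m}(t)}f(z_1,\dots,z_m)\le(\varkappa e^t)^m\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Given $\gamma$, the translates of the $\zeta_i(t)$ by $-x_i$ are independent and identically distributed. Their mean measure $\nu_t$ does not depend on $\gamma$ and has total mass $\mathbb E\,2^{n_1(t)}=e^t$. The left-hand side therefore equals $\int\mu(N_{f(\cdot+\mathbf v)})\,\nu_t^{\otimes m}(d\mathbf v)$, and \eqref{sub} applies.
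\end{proof}

Apply the lemma at integer times to $f=\psi$, to $f=q(\cdot-y)$, and to the indicator of the diagonal of $(\R^d)^2$. Using Fubini's theorem in the second case, we obtain a Borel set $\Omega_0$ of full measure on which, for all $t\ge0$,
\begin{gather}
\sum_{i\in I}\sum_{z\in\zeta_i(t)}\psi(z)<\infty,\label{Z1}\\
\sum_{i\in I}\sum_{z\in\zeta_i(t)}q(z-y)<\infty\quad\text{for Lebesgue-almost every }y,\label{Z2}\\
\zeta_i(t)\text{ and }\zeta_j(t)\text{ have no common point if }i\ne j.\label{Z3}
\end{gather}
We also require that on $\Omega_0$ the times $T_{ik}$ be positive, pairwise distinct, and increasing to infinity in $k$.

\subsection{Constructing paths}

Let $K=\{0,1\}^{\N\times(\N\cup\{0\})}$, a compact metrizable space in the product topology. For $\sigma\in K$, the coordinate $\sigma_{i0}$ says whether particle $i$ is present, and $\sigma_{ik}$, $k\ge1$, says whether its $k$-th proposal is accepted. For $\omega\in\Omega_0$ and $\sigma\in K$, put
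\[
X_i(t)=x_i+\sum_{k=1}^{n_i(t)}\sigma_{ik}\xi_{ik},\qquad X(t)=X(t;\omega,\sigma)=\sum_{i\in I}\sigma_{i0}\,\delta_{X_i(t)} .
\]
For $\omega\notin\Omega_0$, let $X(t)$ be the empty configuration. Then $X$ is jointly measurable in $(t,\omega,\sigma)$.

\begin{lemma}\label{paths}
For all $\omega$ and $\sigma$, the path $X(\cdot\,;\omega,\sigma)$ belongs to $\mathfrak D_{[0,\infty)}(\breve\Gamma_*)$. For fixed $\omega$, $t$ and $F\in\mathcal D(L)$, both $X(t)\in\Gamma_*$ and $(LF)(X(t))$ are continuous in $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\omega\in\Omega_0$. For $t\le T$ and every $\sigma$, the points $X_i(t)$ and $X_i(t-)$ belong to $\zeta_i(T)$. By \eqref{Z1}, for each $g\in C_{\rm b}(\R^d)$ the series $\sum_{i}\sigma_{i0}(g\psi)(X_i(t))$ converges uniformly on $[0,T]\times K$. Each term is a right-continuous step function of $t$ and depends on finitely many coordinates of $\sigma$. Hence $X(t)$ is continuous in $\sigma$ and cadlag in $t$, with left limits $\sum_i\sigma_{i0}\delta_{X_i(t-)}$. By \eqref{Z3}, all its values and left limits are simple.

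Now fix $t$ and omit it from the notation. Then $(LF)(X)$ is the sum, over $i\in I$ with $\sigma_{i0}=1$, of the terms
\[
\int_{\R^d}a(X_i-y)\prod_{j\in I\setminus\{i\}}\big(1-\sigma_{j0}\,q(X_j-y)\big)\,\big[F(X\setminus X_i\cup y)-F(X)\big]\,dy .
\]
Each $X_j$ and each $\sigma_{j0}$ is locally constant in $\sigma$. For almost every $y$, the product converges uniformly in $\sigma$ by \eqref{Z2}, so it is continuous in $\sigma$. The bracket is bounded and continuous in $\sigma$. By dominated convergence, each term is continuous. Finally, by \eqref{B1} and \eqref{ca}, the $i$-th term is bounded by $C\psi(X_i)\le C\sum_{z\in\zeta_i(t)}\psi(z)$, where $C$ depends only on $F$ and $c_a$. By \eqref{Z1}, the sum over $i$ converges uniformly in $\sigma$.
\end{proof}

\subsection{The weak convergence}

\begin{lemma}\label{stable}
Let $\sigma^n:\Omega\to K$, $n\in\N$, be Borel maps. There exist a probability measure $Q$ on $\Omega\times K$ with first marginal $\mathbb P$, and a subsequence along which
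\[
\mathbb E\,H(\omega,\sigma^n(\omega))\to Q(H)
\]
for every bounded Borel function $H$ that is continuous in its second variable.
\end{lemma}

\begin{proof}
The laws $Q_n$ of $(\omega,\sigma^n(\omega))$ have the same first marginal and $K$ is compact, so they are tight. By Prohorov's theorem, a subsequence converges weakly to some $Q$, whose first marginal is again $\mathbb P$.

The map $\omega\mapsto H(\omega,\cdot)$ is Borel with values in the separable Banach space $C(K)$. By Lusin's theorem, for each $\varepsilon>0$ it is continuous on a closed set $\Omega_\varepsilon$ with $\mathbb P(\Omega_\varepsilon)>1-\varepsilon$. Thus $H$ is continuous on $\Omega_\varepsilon\times K$. By Tietze's theorem, it coincides there with a continuous function $H_\varepsilon$ on $\Omega\times K$ such that $|H_\varepsilon|\le\sup|H|$. Under $Q$ and under each $Q_n$, the integrals of $H$ and $H_\varepsilon$ differ by at most $2\varepsilon\sup|H|$. Since $Q_n(H_\varepsilon)\to Q(H_\varepsilon)$ along the subsequence, the claim follows.
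\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Let $\sigma^n(\omega)$ record the decisions made in the system that consists of the first $n$ particles only. That is, $\sigma^n_{i0}=1$ if and only if $i\le n$. For $\omega\in\Omega_0$, go through the times $T_{ik}$ with $i\in I$, $i\le n$, in increasing order, and put $\sigma^n_{ik}=1$ if and only if
\[
U_{ik}\le\prod_{j\in I,\ j\le n,\ j\ne i}\big(1-q(X_j(T_{ik}-)-y)\big),\qquad y=X_i(T_{ik}-)+\xi_{ik}.
\]
The right-hand side involves only earlier decisions. All the remaining coordinates of $\sigma^n$ are zero.

The process $X^n(t)=X(t;\omega,\sigma^n(\omega))$ is a pure jump Markov process on the configurations of at most $n$ particles. Its total jump rate is at most $n$, and its generator is given by \eqref{L}. By Dynkin's formula for bounded generators \cite[Sect.~4.2 and Proposition 4.1.7]{EK}, the process $F(X^n(t))-\int_0^t(LF)(X^n(u))\,du$ is a martingale for every bounded measurable $F$.

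Take $Q$ from Lemma \ref{stable}, and let $P$ be the law of the path $X$ under $Q$. We check the conditions of Definition \ref{MP}.

(i) The function $\sigma\mapsto\sigma_{i0}$ is continuous, and $\sigma^n_{i0}=1$ for $n\ge i$. Hence, $Q$-almost surely, $\sigma_{i0}=1$ for all $i$. So $X(0)=\gamma$, which has law $\mu$.

(ii) Since $X_i(t)\in\zeta_i(t)$ and the first marginal of $Q$ is $\mathbb P$, Lemma \ref{reach} shows that $P\circ\varpi_t^{-1}\in\mathcal P_{\varkappa e^t}$.

(iii) First let $\mathsf G=F_1(\gamma_{s_1})\cdots F_l(\gamma_{s_l})$, with $F_j\in C_{\rm b}(\Gamma_*)$ and $s_j\le t_1$. For $\mathsf H$ as in \eqref{H}, put $H(\omega,\sigma)=\mathsf H(X(\cdot\,;\omega,\sigma))$. This function is bounded by Lemma \ref{bounds}. It is continuous in $\sigma$ by Lemma \ref{paths} and dominated convergence in the time integral. Dynkin's formula gives $\mathbb E\,H(\omega,\sigma^n(\omega))=0$ for every $n$. Therefore
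\[
P(\mathsf H)=Q(H)=0 .
\]
By the monotone class theorem, this extends to all bounded $\mathsf G$ measurable with respect to $\sigma(\varpi_u:u\le t_1)$. If $\mathsf G$ is $\FF_{0,t_1}$-measurable and $t_2>t_1$, apply the result with $t_1+\varepsilon$ in place of $t_1$, and let $\varepsilon\downarrow0$ using the right-continuity of the paths.

By Lemma \ref{paths}, the path $X$ always lies in $\mathfrak D_{[0,\infty)}(\breve\Gamma_*)$. It only remains to note that this set is measurable. The configurations with a multiple point in the ball $\{|x|\le k\}$ form a closed set $\mathbb A_k\subset\Gamma_*$. The values and left limits of a cadlag path on $[0,k]$ form a compact set, in which the values at rational times are dense. So a path lies in $\mathfrak D_{[0,\infty)}(\breve\Gamma_*)$ if and only if $\inf_{t\in\mathbb Q\cap[0,k]}\operatorname{dist}(\gamma_t,\mathbb A_k)>0$ for every $k\in\N$. \qed

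\subsection{Proof of Theorem \ref{main}}

Claims (a) and (c) follow from Theorem \ref{exist} and the uniqueness proved in Sect.~4. To prove (b), write $P=P_{0,\mu}$ and let $\mathsf G\ge0$ be bounded and $\FF_{0,t}$-measurable. Let $\mathsf G'\ge0$ be a bounded version of $P(\mathsf G\,|\,\FF_t)$. The measures $\mathsf GP$ and $\mathsf G'P$ agree on $\FF_t$. By Lemma \ref{fdd}, for every $\mathbb B\in\FF_{t,\infty}$,
\[
P(\mathsf G\,\mathbf 1_{\mathbb B})=P(\mathsf G'\,\mathbf 1_{\mathbb B})=P\big(\mathsf G\,P(\mathbb B\,|\,\FF_t)\big).
\]
Since $\mathsf G$ is arbitrary, this is (b). \qed

\end{document}
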